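\documentclass[12pt,reqno]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,geometry,titlesec}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{\smash{#1}}}\par\nopagebreak\smallskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\titleformat{\section}{\bfseries\filcenter}{\thesection}{0.5em}{\MakeUppercase}
\titlespacing*{\paragraph}{0pt}{1.25ex plus 1ex minus .2ex}{0.5em}
\allowdisplaybreaks

\title{\textbf{\Large A UNIVERSAL TECHNOLOGY SPEED LIMIT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
We ask how fast a risky technology should be allowed to scale when the regulator does not know how, or whether, she will learn about it. Set the speed limit to the discount rate times the ratio of expected forgone benefits to expected marginal harm. We show that this limit loses at most twice as much as the robustly optimal regulation for the true learning process, whether learning comes from doing, from waiting, or with lags. No mechanism guarantees a smaller factor. With $n$ dimensions of technology, the optimal factor is $n+1$. The same speed is the only one that keeps the optimal guarantee after every history.
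\end{abstract}

How high should a technology speed limit be? \citet{ks2026} show that a regulator facing a better-informed and misaligned firm should cap the technology at the path she would choose if she ran it herself. They close by asking where such limits should lie. To compute theirs, the regulator must know the joint law of everything she might learn, at every scale and every date. For a new technology this is the very thing in dispute. If the dangers of AI will show themselves with time, she should pause. If they will show themselves only in larger systems, she should let those systems be built. Either policy can be arbitrarily worse than the other.

We show that she does not need to settle this dispute. Let $\mu$ be her current belief that the technology is beneficial, and let $r$ be her discount rate. The \emph{break-even speed} is
\[
r\;\times\;\frac{\mu}{1-\mu}\;\times\;
\frac{\text{benefit still forgone if the technology is good}}{\text{marginal harm if the technology is bad}}.
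\]
It contains no forecast of future learning and nothing about the firm.

Our main results establish that this is the right limit for such a regulator. Measure losses against the full-information optimum. The break-even limit loses at most twice what a regulator who knew the learning process could guarantee, and no use of taxes, lotteries, or communication improves on this factor (Theorem~\ref{thm:main}). The result covers arbitrary level--time filtrations, as well as lagged and cumulative learning, which those filtrations exclude. There is also a converse (Theorem~\ref{thm:tc}). A rule keeps a factor $\alpha$ after every history \emph{if and only if} its speed always lies within a factor $\alpha-1$ of the break-even speed. So the optimal rule is unique, and while the state is uncertain, no rule that jumps or pauses keeps any finite guarantee. This is a reason to regulate the \emph{rate} of scaling, since a cap tailored to a known learning process may well jump.

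\textbf{Related literature.} We build on \citet{ks2024,ks2026}. From them we take the payoffs, the benchmark, and the observation that a risk-seeking firm which stays below a cap can only help the regulator. Their guarantees are uniform over what the firm learns, taking the regulator's learning process as known. Ours are uniform over both. Optimal scaling has been characterized for particular learning processes by \citet{al2024}, \citet{ekmt2024}, \citet{gans2025}, \citet{lms2025}, and \citet{ls2026}. \citet{gan2026} studies pacing rules when the productivity of safety research is unknown, and \citet{fk2026} study pacing by rival firms.

Balancing two opposing costs is a familiar idea from online algorithms \citep{kmmo1994}, and sharing effort among several sources goes back to \citet{levin1973}. Our accounting, which charges each increment for all of its future harm, follows the dual-balancing policy of \citet{lprs2007} for inventory control. Closest in spirit are \citet{mt2023}, whose decision maker buys signals from a single sequence with unknown law. They obtain optimal factors of $2$ without randomization and $e/(e-1)$ with it. In these two papers, a policy and its benchmark read the same stream of information. In our problem the path determines what is learned, so the benchmark can act on evidence that the regulator has not seen. Handling this is the main step in our proof. A further difference is that randomization is of no use here.

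\section{Model}\label{sec:model}

\paragraph{Payoffs}
Time is continuous and is discounted at rate $r>0$. The technology level is $l\in[0,1]^n$. The case $n=1$ is the continuous-time counterpart of \citet{ks2026}; further dimensions might be sectors or capabilities. The state $\theta\in\{0,1\}$ has prior mean $\bar\mu\in(0,1)$. The principal's flow payoff $v(\theta,l)$ is twice continuously differentiable, with $v(\theta,0)=0$, $v(1,\cdot)$ strictly increasing, and $\partial_iv(0,\cdot)<0$. Write
\[
B(l):=v(1,\mathbf 1)-v(1,l),\qquad H_i(l):=-\partial_i v(0,l)
\]
for the forgone benefit and the marginal harm, where $\mathbf 1=(1,\dots,1)$. We assume that $H_i$ is nonincreasing in $l_j$ for $j\ne i$. This is vacuous if $n=1$, and holds if harms add across dimensions.

The agent receives $g(v(\theta,l))$, where $g$ is increasing and convex, $g(0)=0$, and the right derivative $\partial_+g(0)$ is positive.

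\paragraph{Paths}
We treat waiting and scaling symmetrically. A \emph{path} is a nondecreasing map $x=(x_0,\dots,x_n):[0,\infty)\to[0,\infty)\times[0,1]^n$ with $\sum_i x_i(s)=s$. Here $x_0$ is the date, $(x_1,\dots,x_n)$ is the level, and $s$ indexes progress along the path. Each coordinate is $1$-Lipschitz. A jump in the technology is a stretch on which the date stands still. Let $\ell_t(x)$ be the level at the last $s$ with $x_0(s)=t$. A random path $X$ gives the principal
\[
W(X):=\Ex\int_0^\infty re^{-rt}v(\theta,\ell_t(X))\,dt,
\]
and gives the agent $U(X)$, defined in the same way from $g\circ v$.

A \emph{history} $h=x^s$ is the restriction of a path to $[0,s]$. We call the coordinates $0,\dots,n$ \emph{margins}. Margin $0$ is always \emph{active}, and margin $i\geq1$ is active until $x_i$ reaches $1$.

\paragraph{Learning from exposure}
Let $\tau_i(k)$ be the date at which dimension $i$ first reaches $k$. At history $x^s$, a level $k\le x_i(s)$ has \emph{age} $a_i(k):=x_0(s)-\tau_i(k)$. Write $h'\preceq h$ if, in each dimension, every level reached in $h'$ has also been reached in $h$ and is at least as old there. Since the age of level $0$ is the date, $h'$ then ends at a weakly earlier date and a weakly lower level. Every history dominates its own prefixes.

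A \emph{learning process} is a family of $\sigma$-fields $\G=(\G_h)_h$ such that
\[
h'\preceq h\quad\Longrightarrow\quad \G_{h'}\subseteq\G_h .
\]
The public posterior is $\mu_h:=\Ex[\theta\mid\G_h]$. We thus assume only that more exposure gives more evidence. If $\G_h$ depends on the endpoint of $h$ alone, we call $\G$ a \emph{field}. Fields are the filtrations of \citet{ks2026}, and they need not commute. The definition also admits side effects that appear only after a level has been in use for some time, and signals indexed by cumulative use $\int a_i(k)\,dk$.

A learning process is \emph{finite} if it is generated by finitely many \emph{tests}. Test $j$ is a finite-valued random variable $S_j$ together with an upward-closed set $A_j$ of histories at which it has reported, such that $\{s:x^s\in A_j\}$ is closed for every path $x$. Then $\G_h=\sigma(S_j:h\in A_j)$. The number of tests and their joint law with $\theta$ are unrestricted.

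A random path $X$ is \emph{adapted} if $\{X^s\in\mathcal D,\ X^s\preceq h\}\in\G_h$ for all $s$, all $h$, and all Borel sets $\mathcal D$ of histories. That is, someone who holds the evidence of $h$ can replay $X$ for as long as it stays within the exposure of $h$. The information and the posterior along $X$ are
\[
\G^X_s:=\big\{A: A\cap\{X^s\preceq h\}\in\G_h\text{ for all }h\big\},\qquad \mu_s:=\Ex[\theta\mid\G^X_s].
\]

\paragraph{Mechanisms}
The principal knows $v$ and $r$, but not the learning process. At history $h$ she observes $h$ and the posteriors at histories $h'\preceq h$. She can therefore assess the evidence in hand, but cannot say what evidence is coming. A \emph{detail-free mechanism} is any scheme of transfers, prohibitions, lotteries, and communication with the agent that is built from these observations. Transfers do not enter her payoff.

\paragraph{Agent's problem}
The agent sees whatever the principal sees. It may know anything else in addition, including the state, the learning process, or future public evidence. It chooses a path to maximize $U$ net of transfers. Our guarantees use only that the agent, facing a speed limit, picks a path that it likes at least as much as going at full speed.

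\paragraph{Robustness problem}
The \emph{loss} of a path is its shortfall from the full-information payoff, and the \emph{unavoidable loss} is that of optimal direct control:
\[
L(X):=\bar\mu\, v(1,\mathbf 1)-W(X),\qquad L^*(\G):=\inf_{Y\text{ adapted}}L(Y).
\]
\citet[Theorem 1]{ks2026} show that direct control gives the best guarantee, over all agents, available to a principal who knows $\G$. Lemma~\ref{lem:agent} carries their argument over to our setting. A detail-free mechanism has \emph{guarantee} $\alpha$ on a class of learning processes if the path $X$ that it induces satisfies
\[
L(X)\le\alpha L^*(\G)
\]
for every $\G$ in the class and every agent.\footnote{Max-min payoffs over $\G$ would give no guidance. The worst case is that nothing is ever learned, so ignoring all evidence would be optimal.}

\section{Universal Speed Limits}\label{sec:main}

Each margin has a price. At a history $h$ that ends at $(t,l)$, define the realized cost rates
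\begin{equation}\label{eq:K}
K_0(h):=re^{-rt}\theta B(l),\qquad K_i(h):=e^{-rt}(1-\theta)H_i(l)\quad(i\ge1).
\end{equation}
Waiting costs the benefits forgone in the meantime. Scaling is irreversible, so it costs the present value of the added harm. Let
\[
\Lambda_s(x):=\sum_{i=0}^n\int_s^\infty K_i(x^q)\,dx_i(q).
\]
Then $L(X)=\Ex[\Lambda_0(X)]$. This is immediate in the good state, and follows from integration by parts in the bad state. Likewise, $\Lambda_s$ is the shortfall relative to a planner who takes over at $s$ and knows $\theta$.

Along an adapted path, write $c_i(s):=\Ex[K_i(X^s)\mid\G^X_s]$, which is \eqref{eq:K} with $\mu_s$ in place of $\theta$. Margin $i$ generates expected losses at the rate $c_i(s)X_i'(s)$.

\begin{definition}[Break-even path]
An adapted path $\bar X$ \emph{breaks even} if almost surely, for almost every $s$, the product $c_i(s)\bar X_i'(s)$ is the same for all active margins. In calendar time, each active dimension then grows at the speed
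\begin{equation}\label{eq:speed}
\sigma_i(\mu,l):=r\,\frac{\mu}{1-\mu}\,\frac{B(l)}{H_i(l)},
\end{equation}
and the technology moves to $\mathbf 1$ at once if $\mu=1$.
\end{definition}

Every finite learning process has a break-even path. For other processes, beliefs might be too irregular for \eqref{eq:speed} to have a solution, so we also use a version that always exists. For $\delta\in(0,1]$, the \emph{$\delta$-review path} follows \eqref{eq:speed} with a belief that is reset only at $s=0,\delta,2\delta,\dots$, to the current posterior rounded down to a multiple of $\delta$.

\begin{definition}[Speed limit]
The speed limit with reference path $\bar X$ levies no transfers. It permits a history $h$ if and only if some $\bar X^q\preceq h$ ends at the same level as $h$. The \emph{break-even speed limit} has a break-even reference path.
\end{definition}

In words, the agent may travel the reference route at any pace, provided that it takes at least as long as $\bar X$ over every stretch. The limit at each level is computed from the evidence that full speed would have produced on the way there. A slower agent has accumulated more exposure by that level, so the principal has this evidence and the mechanism is detail-free.

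\begin{theorem}\label{thm:main}
The optimal guarantee is $n+1$, and the break-even speed limit attains it.
\begin{itemize}
\item[(i)] Let $\G$ be any learning process that has a break-even path; every finite one does. For every agent, the break-even speed limit loses at most $(n+1)L^*(\G)$.
\item[(ii)] For every learning process and every agent, the speed limit with the $\delta$-review reference path loses at most $(n+1)L^*(\G)+C\sqrt\delta$, where $C$ depends only on $v$, $r$, and $n$.
\item[(iii)] For every $v$, $r$, and $\bar\mu$, no detail-free mechanism has a guarantee below $n+1$ on finite learning processes. This remains true if the principal controls the technology herself.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app}. To see the idea, take $n=1$ and compare the break-even path with a benchmark tailored to $\G$. The two paths can cross many times, and they hold different information in between. Comparing them date by date fails when the benchmark is ahead, because it knows more from doing. Comparing them level by level fails when it is behind, because it knows more from waiting.

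We instead let the benchmark \emph{shadow} the break-even path: we replay it only as far as the exposure accumulated so far allows. At each moment the replay is blocked on one margin. If it needs a higher level, the benchmark buys the increment that we are now buying, at a weakly earlier date, and so suffers at least our harm. If it needs more time, the benchmark waits as we do, at a weakly lower level and earlier date, and so forgoes at least our benefit. Which margin blocks is determined by evidence that we already hold. Thus the benchmark cannot select the cheaper margin using knowledge of $\theta$ that we lack. Because our two expected costs are equal, it pays at least half of their sum.

For the lower bound, a decisive test is hidden on one of the $n+1$ margins at a heavy-tailed distance. A principal who knows where it lies pays for one margin. One who does not must pay for all of them, and the heavy tail means that she gains nothing by gambling on one.

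As an illustration, let $n=1$, $v(1,l)=l$, $v(0,l)=-10\,l$, and $r=5\%$ per year. The limit is $\dot\ell\le 0.005\,\frac{\mu}{1-\mu}(1-\ell)$. The distance to full deployment may halve every $35$ years while the assessed risk is $20\%$, every $7.3$ years at $5\%$, and every $1.4$ years at $1\%$.

\section{Time-Consistency}\label{sec:tc}

A principal who has done well so far could spend the slack and still meet her ex ante guarantee. Her successor treats past losses as sunk, and wants the guarantee afresh. We now characterize the reference paths that provide it.

\begin{definition}[Rules]
A \emph{rule} assigns an adapted path to each finite learning process. It is \emph{detail-free} if, whenever a test is added to a process, the new path agrees with the old one for as long as the added test has not reported.
\end{definition}

The break-even rule is detail-free. So is any rule that depends, in however complicated a way, only on the evidence received so far.

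\begin{definition}[Time-consistency]
A rule \emph{keeps the guarantee} $\alpha$ if, in every finite learning process, its path $X$ satisfies
\begin{equation}\label{eq:keep}
\Ex[\Lambda_s(X)\mid\G^X_s]\le\alpha\,\Ex[\Lambda_s(Y)\mid\G^X_s]
\end{equation}
for every $s$ and every adapted $Y$ with $Y^s=X^s$. It is \emph{time-consistent} if \eqref{eq:keep} holds with $\alpha$ equal to the number of margins still active at $X^s$.
\end{definition}

Time-consistency asks for the guarantee of Theorem~\ref{thm:main} in each continuation problem that the rule reaches.\footnote{\citet{ks2026} define time-consistency by conditional undominatedness for a known $\G$. Our notion is different, and we do not use their result on it.} For $n=1$, it means keeping the guarantee $2$.

\begin{theorem}\label{thm:tc}
Let $1\le\alpha<\infty$. A detail-free rule keeps the guarantee $\alpha$ if and only if, in every finite learning process, almost surely and for almost every $s$,
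\begin{equation}\label{eq:share}
c_i(s)X_i'(s)\ \ge\ \frac1\alpha\sum_{j=0}^n c_j(s)X_j'(s)\qquad\text{for every active margin }i.
\end{equation}
The break-even rule is time-consistent. Every detail-free and time-consistent rule almost surely prescribes the same technology level as the break-even rule at every date.
\end{theorem}

For $n=1$, while $0<\mu<1$ and $\ell<1$, condition \eqref{eq:share} requires $\alpha\geq2$ and reads
\[
\frac{\sigma_1(\mu,\ell)}{\alpha-1}\,dt\ \le\ d\ell\ \le\ (\alpha-1)\,\sigma_1(\mu,\ell)\,dt .
\]
Releasing a tranche of technology all at once violates the upper bound, because decisive evidence might have been moments away. A moratorium violates the lower bound, because that evidence might have needed only a slightly larger scale. The theorem also gives the cost of mistakes. If the principal misjudges the odds $\mu/(1-\mu)$ by a factor of at most $k$ in either direction, she keeps the guarantee $1+k$.

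\section{Races, catastrophes, and mitigation}\label{sec:ext}

\paragraph{Races}
Let $n=1$, and let $J$ firms choose levels $\boldsymbol l=(l^1,\dots,l^J)$. Public learning and the principal's payoff depend on the frontier $\max_jl^j$. The limit is imposed on the frontier, and any one firm may push the frontier at the permitted speed. Firms have arbitrary private information. Firm $j$ earns $g_j(v(\theta,\max_kl^k))+\pi_j(\theta,\boldsymbol l)$, where $g_j$ is as before and $\pi_j$ is a bounded competitive rent. Suppose that whenever $\boldsymbol l\le(l,\dots,l)$,
\begin{equation}\label{eq:race}
\pi_j(\theta,l,\boldsymbol l^{-j})\ge\pi_j(\theta,l,\dots,l)
\quad\text{and}\quad
\sum_j\pi_j(\theta,\boldsymbol l)\le\sum_j\pi_j(\theta,l,\dots,l).
\end{equation}
This holds, for example, if the leaders split equally a nonnegative prize that grows with the frontier.

\begin{proposition}\label{prop:race}
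Under \eqref{eq:race}, parts (i) and (ii) of Theorem~\ref{thm:main} hold in every Nash equilibrium, with the factor $2$ for any number of firms.
\end{proposition}

\paragraph{Other cost rates}
The comparison with the benchmark uses only the following property of \eqref{eq:K}.
\begin{itemize}
\item[(M)] If $h'\preceq h$, then $K_0(h')\ge K_0(h)$, and $K_i(h')\ge K_i(h)$ for every dimension $i\geq1$ in which $h'$ and $h$ end at the same level.
\end{itemize}
On fields, we can also let the cost of waiting rise over time.
\begin{itemize}
\item[(M$'$)] $\G$ is a field, and each $K_i$, $i\ge0$, is a function of the endpoint that is nonincreasing in every coordinate other than $x_i$.
\end{itemize}

\begin{proposition}\label{prop:general}
Suppose that each adapted path has loss $\Ex[\Lambda_0]$ for some bounded, nonnegative, jointly measurable random cost rates that satisfy (M) or (M$'$). Then every break-even path loses at most $(n+1)L^*(\G)$.
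\end{proposition}

The bound passes to the corresponding speed limit whenever the agent's realized payoff is a positive multiple of the principal's plus a term that is nondecreasing in $(\ell_t)_t$, since the proof of Lemma~\ref{lem:agent} uses nothing else. We give two applications with $n=1$.

\paragraph{Catastrophes}
Let the technology pay an increasing flow $b(l)$ in both states. In the bad state, a publicly observed catastrophe occurs at the date $T$ when $\int_0^T\lambda(\ell_t)\,dt$ reaches a unit exponential variable. It ends the flow and costs $\Delta$. Here $b$ and $\lambda$ are smooth, increasing, and zero at $0$. Evidence does not foretell the date: given $\theta=0$ and the evidence along any adapted path, the intensity of $T$ is $\lambda(\ell_t)$. The value of staying at $l$ in the bad state is
\[
\psi(l):=\frac{rb(l)-\lambda(l)\Delta}{r+\lambda(l)},
\]
and we assume $\psi'<0$. In that state, integration by parts and compensation give
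\[
\Ex\int_{[0,T)}e^{-rt}\,d\psi(\ell_t)=\Ex\int_0^Te^{-rt}\big(r+\lambda(\ell_t)\big)\psi(\ell_t)\,dt
=\Ex\left[\int_0^Tre^{-rt}b(\ell_t)\,dt-\Delta e^{-rT}\right].
\]
So we may keep $K_0$ with $v(1,\cdot)=b$, and take $K_1$ to be $e^{-rt}(1-\theta)|\psi'(l)|$ times the indicator of survival. Cumulative hazard equals $\int a_1(k)\lambda'(k)\,dk$, which increases with exposure, so (M) holds. The factor $2$ therefore applies to the speed \eqref{eq:speed} with $H_1=|\psi'|$.

\paragraph{Mitigation}
Let learning be a field. Let the flow payoff $v(l,t)$ be random, uniformly Lipschitz in $l$, and single-peaked at an exogenous safety threshold $Q_t$. The threshold is nondecreasing and need not be observed. With full information, the principal would track it. Put $D(l,t):=v(Q_t,t)-v(l\vee Q_t,t)$. By Fubini's theorem, the loss is represented by
\[
K_0=re^{-rt}\big[v(Q_t,t)-v(l\wedge Q_t,t)\big],\qquad K_1=\int_t^\infty re^{-rt'}\partial_lD(l,t')\,dt'.
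\]
These rates satisfy (M$'$), so the factor $2$ applies to the speed $c_0/c_1$. An increment is now charged only for the harm it does before safety catches up.

\section{Discussion}\label{sec:disc}

People who agree about present risks and stakes can still disagree sharply about pacing, because they expect to learn in different ways. Our results bound the cost of leaving that disagreement unresolved. For a one-dimensional technology, each of them must concede, under their own model, that the break-even limit loses at most twice as much as the best policy based on public evidence.

Three qualifications remain. First, the guarantee concerns losses. It says most when good regulation could come close to the full-information outcome, and it says little when even the best regulation does badly. Second, the principal still needs an approximately correct assessment of current risk. Third, the lower bound uses a firm that shares her ignorance of the learning process. If she were certain that the firm knew that process, she might try to elicit it. We leave open how much this could gain.

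\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1--3 bound the loss of every adapted path from below, in terms of quantities observed along any other adapted path. Steps 4 and 5 deduce (i) and (ii). Step 6 proves (iii).

\step{Step 1: Preliminaries.}

Identify a history with the path stopped at its end. Histories then lie in the separable metric space $C([0,\infty),\mathbb R^{n+1})$. The arrival date $\tau_i(k)$ is Borel in the path, and is nondecreasing and left-continuous in $k$. Ages therefore need only be compared at rational $k$, so $\preceq$ is a Borel relation. It is reflexive and transitive.

\begin{lemma}[Stopped information]\label{lem:info}
Let $X$ and $Y$ be adapted.
\begin{itemize}
\item[(a)] $(\G^X_s)_s$ is a filtration, and $X^s$ is $\G^X_s$-measurable.
\item[(b)] $\{Y^q\in\mathcal D,\ Y^q\preceq X^s\}\in\G^X_s$ for all $q$, $s$, and Borel $\mathcal D$.
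\item[(c)] The event $\{X^s=h\}$ lies in both $\G^X_s$ and $\G_h$, and these $\sigma$-fields have the same trace on it. In particular, $\mu_s=\mu_h$ almost surely on this event.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
(a) Adaptedness says that $\{X^s\in\mathcal D\}\in\G^X_s$. If $A\in\G^X_s$ and $s\le s'$, then
\[
A\cap\{X^{s'}\preceq h\}=\big(A\cap\{X^s\preceq h\}\big)\cap\{X^{s'}\preceq h\}\in\G_h.
\]

(b) Intersect the event with $\{X^s\preceq h\}$. By transitivity, the result is a subset of $F:=\{Y^q\preceq h\}\cap\{X^s\preceq h\}\in\G_h$, defined by a Borel condition on $(Y^q,X^s)$. On $F$, both of these histories are $\G_h$-measurable by adaptedness.

(c) The first claim is adaptedness. If $A\in\G^X_s$, then $A\cap\{X^s=h\}$ is the intersection of the $\G_h$-events $A\cap\{X^s\preceq h\}$ and $\{X^s=h\}$. If $A\in\G_h$, then $A\cap\{X^s=h\}\cap\{X^s\preceq h'\}$ is empty unless $h\preceq h'$, in which case it lies in $\G_h\subseteq\G_{h'}$.
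\end{proof}

If each $X^s$ takes finitely many values, then $X$ is adapted as soon as $\{X^s=h\}\in\G_h$ for all $s$ and $h$. Indeed, the event in the definition of adaptedness is then a finite union of such events.

We set $X_i'(s):=\liminf_{m\to\infty}m[X_i(s)-X_i((s-1/m)^+)]$. This is jointly measurable, is $\G^X_s$-measurable, and equals the derivative wherever that exists. We use jointly measurable versions of the conditional expectations $c_i(s)$. Note that $X_i'=0$ almost everywhere on the set where margin $i$ is inactive. The cost rates \eqref{eq:K} satisfy (M), because $B$ is nonincreasing and $H_i$ is nonincreasing in the other dimensions.

\step{Step 2: Shadowing one path by another.}

Fix two paths $x$ and $y$, and let
\[
p(s):=\sup\{q:y^q\preceq x^s\},\qquad z(s):=y(p(s)).
\]
The set in braces is an interval that contains $0$ and is contained in $[0,s]$. It also contains its supremum. The inequalities between levels pass to the limit by continuity, as do those between ages at $k=0$ and at $k<y_i(p(s))$. The inequality at $k=y_i(p(s))$ then follows from the left-continuity of arrival dates. Hence $y^{p(s)}\preceq x^s$, the functions $p$ and $z$ are nondecreasing, and $z\le x$.

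Define the \emph{blocking margin} $I(s)$ to be the smallest $i\ge1$ that is active at $x^s$ and has $z_i(s)=x_i(s)$. If there is none, set $I(s)=0$.

\begin{lemma}[Pathwise comparison]\label{lem:shadow}
Suppose that (M) holds and $x^{s_0}=y^{s_0}$. Then
\[
\Lambda_{s_0}(y)\ \ge\ \int_{s_0}^\infty K_{I(s)}(x^s)\,x'_{I(s)}(s)\,ds .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Monotone functions are differentiable almost everywhere. We first show that, at each $s>0$ where $x$ and $z$ are differentiable,
\begin{equation}\label{eq:pace}
z'_{I(s)}(s)\ge x'_{I(s)}(s).
\end{equation}

If $I(s)=i\ge1$, then the nonnegative function $x_i-z_i$ vanishes at $s$. Its derivative there is zero, which gives \eqref{eq:pace}.

Now let $I(s)=0$, and write $p=p(s)$. Each dimension $i\geq1$ has either $y_i(p)<x_i(s)$ or $x_i(s)=1$. So there is $\bar q>p$ with $y_i(\bar q)\le x_i(s)$ for all $i\ge1$. We claim that for $q\in[p,\bar q]$ and $s'\ge s$,
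\begin{equation}\label{eq:advance}
y_0(q)-y_0(p)\le x_0(s')-x_0(s)\quad\Longrightarrow\quad y^q\preceq x^{s'}.
\end{equation}
Every level reached in $y^q$ has been reached in $x^s$. A level $k\le y_i(p)$ was no older in $y^p$ than in $x^s$, and it has since aged by no more along $y$ than along $x$. A level $k\in(y_i(p),y_i(q)]$ has age at most $y_0(q)-y_0(p)$ in $y^q$, and age at least $x_0(s')-x_0(s)$ in $x^{s'}$. This proves \eqref{eq:advance}.

Taking $s'=s$ in \eqref{eq:advance}, the maximality of $p$ gives $y_0(\bar q)>y_0(p)$. So for every $s'>s$ close enough to $s$, the intermediate value theorem gives $q\in[p,\bar q]$ with $y_0(q)-y_0(p)=x_0(s')-x_0(s)$. By \eqref{eq:advance}, $p(s')\ge q$. Hence $z_0(s')-z_0(s)\ge x_0(s')-x_0(s)$, and \eqref{eq:pace} follows.

By (M) and the definition of $I$, we have $K_{I(s)}(y^{p(s)})\ge K_{I(s)}(x^s)$. Together with \eqref{eq:pace}, this gives
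\[
\int_{s_0}^\infty K_{I(s)}(x^s)\,x'_{I(s)}(s)\,ds\ \le\ \sum_{i=0}^n\int_{s_0}^\infty K_i(y^{p(s)})\,z_i'(s)\,ds
=\sum_{i=0}^n\int K_i(y^q)\,\nu_i(dq),
\]
where $\nu_i$ is the image under $p$ of the measure $z_i'(s)\,ds$ on $[s_0,\infty)$. Since $p(s_0)=s_0$, the measure $\nu_i$ is carried by $[s_0,\infty)$. For any interval $[a,b]$, the preimage $p^{-1}[a,b]$ is an interval on which $z_i$ is nondecreasing with values in $[y_i(a),y_i(b)]$. The integral of the derivative of a nondecreasing function is at most its increment, so $\nu_i[a,b]\le y_i(b)-y_i(a)$. Thus $\nu_i\le dy_i$, and the last sum is at most $\Lambda_{s_0}(y)$.
\end{proof}

\step{Step 3: The blocking margin carries no news.}

\begin{lemma}[Comparison in expectation]\label{lem:key}
Suppose that (M) holds. Let $X$ and $Y$ be adapted with $X^{s_0}=Y^{s_0}$, and let $A\in\G^X_{s_0}$. With $c_i$ and the active margins computed along $X$,
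\begin{align}
\Ex[1_A\Lambda_{s_0}(X)]&=\Ex\left[1_A\int_{s_0}^\infty\sum_{i\text{ active}}c_i(s)X_i'(s)\,ds\right],\label{eq:own}\\
\Ex[1_A\Lambda_{s_0}(Y)]&\ge\Ex\left[1_A\int_{s_0}^\infty\min_{i\text{ active}}c_i(s)X_i'(s)\,ds\right].\label{eq:other}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Equation \eqref{eq:own} follows from Tonelli's theorem and conditioning on $\G^X_s$. For \eqref{eq:other}, apply Step 2 to each realization of $(X,Y)$. By the continuity of $Y$, the shadow is
\[
Z_i(s)=\sup_{q\in\mathbb Q,\ q\geq0}\ Y_i(q)\,1\{Y^q\preceq X^s\}.
\]
It is jointly measurable, and it is $\G^X_s$-measurable by Lemma~\ref{lem:info}(b). The same is then true of $I(s)$. Therefore, for $s\ge s_0$,
\[
\Ex\big[1_A1\{I(s)=i\}K_i(X^s)X_i'(s)\big]=\Ex\big[1_A1\{I(s)=i\}c_i(s)X_i'(s)\big].
\]
Sum over $i$ and integrate over $s$. Since $I(s)$ is active, Lemma~\ref{lem:shadow} gives \eqref{eq:other}.
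\end{proof}

Along a break-even path $\bar X$, the sum in \eqref{eq:own} has at most $n+1$ terms, each equal to the minimum in \eqref{eq:other}. Taking $s_0=0$ and the infimum over $Y$ gives
\begin{equation}\label{eq:exact}
L(\bar X)\le(n+1)L^*(\G).
\end{equation}

\step{Step 4: Constructing the reference paths.}

For a fixed belief $\mu<1$, let the \emph{$\mu$-continuation} of a history solve
\begin{equation}\label{eq:ode}
x_0'=\frac{1}{1+\sum_j\sigma_j(\mu,l)},\qquad x_i'=\frac{\sigma_i(\mu,l)}{1+\sum_j\sigma_j(\mu,l)},
\end{equation}
where $i$ and $j$ range over the active dimensions, and the equation is restarted whenever a dimension reaches $1$. The right-hand sides are Lipschitz in $l$, so there is a unique solution. For $\mu=1$, raise the active dimensions at equal rates until the level is $\mathbf 1$, and then wait. In both cases, the expected costs of the active margins are equal when evaluated at $\mu$.

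Suppose that $\G$ is finite. From the current history $h$, follow the $\mu_h$-continuation until another test reports, and then repeat. A first reporting moment exists by closedness, the posterior is constant until then, and there are finitely many stages. The resulting path is a function of the test outcomes. Whether $\bar X^s=h$ depends only on the tests that have reported at $h$, so $\bar X$ is adapted. By Lemma~\ref{lem:info}(c), it breaks even.

Now let $\G$ be arbitrary, and let $\bar X$ be the $\delta$-review path. Each $\bar X^s$ takes finitely many values. Whether $\bar X^s=h$ depends only on the posteriors at finitely many prefixes of $h$, so $\bar X$ is adapted. Let $\hat\mu_s$ be the belief in use at $s$. By Lemma~\ref{lem:info}(c), it is within $\delta$ of $\mu_{\delta\lfloor s/\delta\rfloor}$. Put
\[
M:=\max\Big\{rB(0),\ \max_{i,l}H_i(l)\Big\},\qquad \varepsilon_s:=Me^{-r(s-n)^+}|\mu_s-\hat\mu_s|.
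\]
Let $\rho_s$ be the common flow cost of the active margins at the belief $\hat\mu_s$. Since $\bar X_0(s)\ge(s-n)^+$, each active margin has $|c_i\bar X_i'-\rho_s|\le\varepsilon_s\bar X_i'$. As $\sum_i\bar X_i'=1$,
\[
\sum_{i\text{ active}}c_i\bar X_i'\ \le\ (n+1)\rho_s+\varepsilon_s\ \le\ (n+1)\min_{i\text{ active}}c_i\bar X_i'+(n+2)\varepsilon_s .
\]
The martingale $(\mu_s)_s$ takes values in $[0,1]$ and has orthogonal increments. Hence
\[
\int_0^\infty\Ex\big[(\mu_s-\mu_{\delta\lfloor s/\delta\rfloor})^2\big]\,ds\ \le\ \delta\sum_{k\ge0}\Ex\big[(\mu_{(k+1)\delta}-\mu_{k\delta})^2\big]\ \le\ \delta .
\]
Let $R:=\int_0^\infty e^{-r(s-n)^+}ds=n+1/r$. The Cauchy--Schwarz inequality gives
\[
\Ex\int_0^\infty\varepsilon_s\,ds\le M\big(\sqrt{R\delta}+R\delta\big)\le2MR\sqrt\delta.
\]
By Lemma~\ref{lem:key},
\begin{equation}\label{eq:approx}
L(\bar X)\le(n+1)L^*(\G)+2(n+2)MR\sqrt\delta .
\end{equation}

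\step{Step 5: The agent.}

The next lemma is the comparison of \citet{ks2024,ks2026}. We include a short proof for our setting.

\begin{lemma}[Going slower helps the principal]\label{lem:agent}
If $X$ is permitted by the speed limit with reference path $\bar X$, and $U(X)\ge U(\bar X)$, then $L(X)\le L(\bar X)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:agent}]
Every level of a permitted path is reached by $\bar X$ at a weakly earlier date. So $\ell_t(X)\le\ell_t(\bar X)$ for all $t$. Let $\kappa:=\partial_+g(0)>0$. The convex function $a\mapsto g(a)-\kappa a$ is minimized at $0$. In both states, $v(\theta,l)$ moves away from $0$ as $l$ rises. Hence $w(\theta,l):=g(v(\theta,l))-\kappa v(\theta,l)$ is nondecreasing in $l$, and
\[
\kappa\big[W(X)-W(\bar X)\big]=U(X)-U(\bar X)+\Ex\int_0^\infty re^{-rt}\big[w(\theta,\ell_t(\bar X))-w(\theta,\ell_t(X))\big]dt\ \ge\ 0.\qedhere
\]
\end{proof}

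The agent sees what the principal sees, so it can follow $\bar X$. Its choice therefore satisfies the hypothesis of Lemma~\ref{lem:agent}. With \eqref{eq:exact} and \eqref{eq:approx}, this proves (i) and (ii).

\step{Step 6: The lower bound.}

Let $\bar c_i(x)$ be the cost rate \eqref{eq:K} at the position $x$, with $\bar\mu$ in place of $\theta$, and let $\gamma_i:=\bar c_i(0)>0$. Fix an integer $N$ and $\eta\in(0,1)$. Choose $\epsilon>0$ so small that, on the region $\sum_j\gamma_jx_j\le N\epsilon$, all margins are active and $|\bar c_i(x)/\gamma_i-1|\le\eta$ for all $i$.

Draw a label $(i,k)\in\{0,\dots,n\}\times\{1,\dots,N\}$, independently of $\theta$, with probability
\[
\frac{\zeta}{n+1}\cdot\frac1{k(k+1)},\qquad\text{where }\zeta:=\frac{N+1}{N}.
\]
The label specifies how learning unfolds: $\theta$ is revealed as soon as $\gamma_ix_i\ge k\epsilon$. Formally, one test reports the label at the outset. For each pair $(i,k)$, another test reports when $\gamma_ix_i\ge k\epsilon$; it shows $\theta$ if the label is $(i,k)$, and is blank otherwise. This is a finite learning process $\G$. Its posterior equals $\bar\mu$ until $\theta$ is revealed.

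An adapted path can move along margin $i$ alone until $\theta$ is revealed, and then jump to $\mathbf 1$ or stop, at no further cost. Therefore
\begin{equation}\label{eq:bench}
L^*(\G)\le(1+\eta)\,\epsilon\,\zeta\sum_{k=1}^N\frac1{k+1}\le(1+\eta)\,\epsilon\,\zeta\log(N+1).
\end{equation}

Take any detail-free mechanism, and an agent who observes only what the principal does. Until $\theta$ is revealed, they see nothing that depends on the state or on the label. Until then, the induced path $X$ thus agrees with a path $\xi$ that depends only on their randomization, and so is independent of both the state and the label. The same is true if the principal chooses the path herself.

Put $u_i:=\gamma_i\xi_i/\epsilon$, and parametrize $\xi$ by $u:=\sum_iu_i$. For $u<N$, the probability given $\xi$ that $\theta$ has not yet been revealed is
\[
\frac{\zeta}{n+1}\sum_{i=0}^n\left(\frac1{\lfloor u_i\rfloor+1}-\frac1{N+1}\right)\ \ge\ \zeta\left(\frac{n+1}{u+n+1}-\frac1{N+1}\right),
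\]
by the inequality between the arithmetic and harmonic means of the numbers $u_i+1$. Before the revelation, expected losses accrue at a rate of at least $(1-\eta)\epsilon$ per unit of $u$. Integrating over $u\in[0,N]$ gives
\[
L(X)\ \ge\ (1-\eta)\,\epsilon\,\zeta\left[(n+1)\log\frac{N+n+1}{n+1}-1\right].
\]
The ratio of this bound to the right-hand side of \eqref{eq:bench} tends to $n+1$ as $N\to\infty$ and $\eta\to0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
We prove that \eqref{eq:keep} and \eqref{eq:share} are equivalent when $\alpha=\alpha(X^s)$ is either a constant or the number of active margins. In both cases, $\alpha$ is nonincreasing along paths.

In a finite learning process, an adapted path is a function of the test outcomes. To see this, apply adaptedness at a history that jumps to $\mathbf 1$ and waits until date $s$, which dominates every history of length $s$. So there are finitely many realizations, and $\mu_s=\mu_{X^s}$ by Lemma~\ref{lem:info}(c).

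\step{Step 1: Sufficiency.}

Under \eqref{eq:share}, for almost every $s\ge s_0$, the sum in \eqref{eq:own} is at most $\alpha(X^{s_0})$ times the minimum in \eqref{eq:other}. Applying Lemma~\ref{lem:key} to the events $A\in\G^X_{s_0}$ on which $\alpha(X^{s_0})$ is constant gives \eqref{eq:keep}.

\step{Step 2: Necessity.}

Fix a finite process $\G$ and a vector of test outcomes that has positive probability. Let $x$ be the resulting path, let $s_0>0$ be a point at which $x$ is differentiable, and let $i$ be active at $h:=x^{s_0}$. Let $E$ be the atom of $\G_h$ that contains these outcomes. Write $c_j$ for the cost rates at $h$, with $\Ex[\theta\mid E]$ in place of $\theta$.

By closedness, for small $d>0$ no further test reports along $x$ up to $s_0+d$. The event $\{X^{s_0+d}=x^{s_0+d}\}$ then lies in $\G_h$, and so contains $E$. Form a process $\tilde\G$ by adding a test that reveals $\theta$ once margin $i$ reaches $x_i(s_0+d)+d^2$. This threshold is attainable for small $d$, because $i$ is active. The rule is detail-free, so on $E$ its new path $\tilde X$ agrees with $x$ up to $s_0+d$. Hence, as $d\to0$,
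\begin{equation}\label{eq:nec1}
\Ex[\Lambda_{s_0}(\tilde X)\mid E]\ \ge\ d\sum_jc_jx_j'(s_0)+o(d).
\end{equation}

Let $Y$ equal $\tilde X$ off $E$. On $E$, let it follow $h$, then move along margin $i$ alone until the new test reports, and then jump to $\mathbf 1$ if $\theta=1$ and stop if $\theta=0$. This path is $\tilde\G$-adapted, since it conditions on $E$ only at histories that extend $h$, and on $\theta$ only after the new test has reported. It satisfies $Y^{s_0}=\tilde X^{s_0}$ and
\begin{equation}\label{eq:nec2}
\Ex[\Lambda_{s_0}(Y)\mid E]=d\,c_ix_i'(s_0)+o(d).
\end{equation}
By Lemma~\ref{lem:info}(c), $E\in\tilde\G^{\tilde X}_{s_0}$. So \eqref{eq:keep}, applied in $\tilde\G$, bounds \eqref{eq:nec1} by $\alpha(h)$ times \eqref{eq:nec2}. Dividing by $d$ and letting $d\to0$ gives \eqref{eq:share} at $s_0$.

\step{Step 3: Uniqueness.}

When $\alpha$ is the number of active margins, \eqref{eq:share} says that each active margin costs at least the average. This holds exactly when they all cost the same. So a detail-free rule is time-consistent if and only if its paths break even.

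Between reports, the posterior is constant. If it is below $1$, breaking even and $\sum_iX_i'=1$ imply \eqref{eq:ode}, which has a unique solution. By induction over reports, all break-even paths agree until the posterior reaches $1$. From then on it stays at $1$ almost surely, so $c_i=0$ for $i\ge1$, while $c_0>0$ unless the level is $\mathbf 1$. Breaking even then forces $X_0'=0$ until the level is $\mathbf 1$. Thus all break-even paths have the same level at every date.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:race}]
Let $X$ be the equilibrium path of the frontier, and write $\bar\ell_t:=\ell_t(\bar X)$. No firm can be above $\bar\ell_t$ at date $t$. If firm $j$ deviates to following $\bar X$, the frontier is therefore $\bar\ell_t$, however its rivals react. By the first inequality in \eqref{eq:race}, the deviation earns a flow payoff of at least $g_j(v(\theta,\bar\ell_t))+\pi_j(\theta,\bar\ell_t,\dots,\bar\ell_t)$.

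Sum the $J$ equilibrium inequalities. By the second inequality in \eqref{eq:race}, total rents in equilibrium are at most $\sum_j\pi_j(\theta,\bar\ell_t,\dots,\bar\ell_t)$. What remains is $U(X)\ge U(\bar X)$ for the increasing convex function $g=\sum_jg_j$. Now apply Lemma~\ref{lem:agent}, \eqref{eq:exact}, and \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Under (M), the derivation of \eqref{eq:exact} applies as it stands. Under (M$'$), we repeat it with $p(s):=\max\{q:y(q)\le x(s)\}$. Two points need checking.

First, if $I(s)=0$, then $z_0(s)=x_0(s)$, since otherwise $p(s)$ could be increased. So $z_{I(s)}(s)=x_{I(s)}(s)$ in every case. Inequality \eqref{eq:pace} follows because $x_{I(s)}-z_{I(s)}$ is minimized at $s$, and (M$'$) gives $K_{I(s)}(y^{p(s)})\ge K_{I(s)}(x^s)$. The rest of Lemma~\ref{lem:shadow} is unchanged.

Second, let $h$ end at $(t,l)$, and let $h^*$ be a history that jumps to $l$ at date $0$ and waits until $t$. Then $\{Y(q)\le(t,l)\}=\{Y^q\preceq h^*\}$, and $\G_{h^*}=\G_h$ because $\G$ is a field. The proof of Lemma~\ref{lem:info}(b), with $F=\{Y^q\preceq h^*\}\cap\{X^s\preceq h\}$, shows that $\{Y^q\in\mathcal D,\ Y(q)\le X(s)\}\in\G^X_s$. Hence $I(s)$ is again $\G^X_s$-measurable, and Lemma~\ref{lem:key} and \eqref{eq:exact} follow.
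\end{proof}

\end{document}
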